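\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Stable isomorphism of operator algebras]{A short proof of the stable isomorphism theorem for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Eleftherakis proved that strongly $\Delta$-equivalent operator algebras with countable approximate identities are stably isomorphic, and that stably isomorphic operator algebras with contractive approximate identities are strongly $\Delta$-equivalent. We give short, self-contained proofs of both statements. For the first, we write down one infinite matrix over the ternary ring of operators and take its polar decomposition. For the second, we realise the two algebras as corners of a single algebra. The second statement assumes only an isomorphism of operator spaces, so we include an elementary proof of the Banach--Stone theorem which it requires.
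\end{abstract}

\section{Introduction}

By an operator algebra we mean a norm closed subalgebra of $B(H)$, for a Hilbert space $H$, with the matrix norms it inherits. A representation of it is a completely contractive homomorphism into the bounded operators on some Hilbert space. A ternary ring of operators (TRO) is a subspace $M\subset B(H,K)$ such that $MM^*M\subset M$. We write $[S]$ for the \emph{norm closed} linear span of a set $S$.

Brown, Green and Rieffel \cite{bgr} showed that, for $C^*$-algebras with countable approximate identities, strong Morita equivalence is the same as stable isomorphism. For nonselfadjoint algebras this fails for the Morita equivalence of Blecher, Muhly and Paulsen \cite{bmp}. Eleftherakis \cite{ele} recovered the theorem by means of the following two notions.

\begin{definition}\label{11}
Operator algebras $A\subset B(H)$ and $B\subset B(K)$ are \emph{strongly TRO equivalent} if, for some TRO $M\subset B(H,K)$,
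\begin{equation}\label{tro}
A=[M^*BM]\quad\text{and}\quad B=[MAM^*].
\end{equation}
\end{definition}

\begin{definition}\label{12}
Two operator algebras are \emph{strongly $\Delta$-equivalent} if their images under suitable completely isometric representations are strongly TRO equivalent.
\end{definition}

The purpose of this article is to give a simpler proof of the main theorem of \cite{ele}, which is Theorem \ref{32} below. We first recall the earlier arguments.

In \cite{ele}, the passage from equivalence to stable isomorphism uses a strictly positive element of an auxiliary $C^*$-algebra, an inductive construction of quasi-units modelled on Brown's \cite{brown}, complemented submodules of row and column spaces, and an Eilenberg swindle. The converse is deduced from the transitivity of strong $\Delta$-equivalence, whose proof uses module Haagerup tensor products, induced representations and the oplication theorem. The theorem was extended to operator spaces by Eleftherakis and Kakariadis \cite{ek}, and refined in \cite{ele2}. These papers also work with quasi-units and transitivity, and they rely on operator space multipliers and hence on injective envelopes. More recently, Koutsonikos-Kouloumpis \cite{kk} showed that the stable isomorphism is implemented by unitaries; in the weak* setting he turns the swindle into an explicit formula involving shifts. We use none of these constructions and no result of these papers.

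In Section 2 we prove the converse. Once the two stabilisations are identified as algebras, the TRO is a corner of the $*$-algebra generated by two systems of matrix units. This adapts a device from the proof of \cite[Theorem 2.1]{ele}, and it makes transitivity unnecessary. To identify the stabilisations as algebras one needs the Banach--Stone theorem for operator algebras (\cite{bl}, \cite[Theorem 4.5.13]{bm}). The part of it that we use is Lemma \ref{22}. We derive it from Lemma \ref{21}, a case of the known fact that left and right operator space multipliers commute \cite[Chapter 4]{bm}. Our proof of Lemma \ref{21} replaces the injective envelope by the classical unboundedness of triangular truncation \cite{kp}; we know of no earlier source for this argument. A reader willing to quote the Banach--Stone theorem may skip both lemmas.

In Section 3 we obtain the stable isomorphism from the polar decomposition of the single operator \eqref{T}. The idea of repeating generators infinitely often with rapidly decreasing weights, and then taking a polar decomposition, is due to Mingo and Phillips \cite{mp}, in their proof of Kasparov's stabilisation theorem; see also \cite{crs}. What we add is the symmetric matrix \eqref{T}, whose columns generate on one side and whose rows generate on the other. It links the two stabilised algebras directly, so no absorption argument is needed.

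Throughout, $\cl K$ is the algebra of compact operators on $\ell^2=\ell^2(\bb N)$, with matrix units $e_{ij}$ for $i,j\geq 1$, and $\otimes$ is the spatial tensor product. Approximate identities are two-sided, and ``cai'' stands for contractive approximate identity. If $A$ has a cai, then so does $A\otimes\cl K$.

An algebra $E\subset B(H)$ is nondegenerate if $[EH]=H$. If $E$ has a cai $(u_t)$, restriction to $[EH]$ is completely isometric, because $xu_t\to x$ for $x\in E$. Thus every operator algebra with a cai may be taken nondegenerate. In that case an operator $w\in B(H)$ is determined by the products $wx$, $x\in E$, and a bounded net $(w_t)$ converges strongly as soon as $(w_tx)$ converges in norm for each $x\in E$. Finally, recall that a contractive idempotent on a Hilbert space is an orthogonal projection.

\section{Complete isometries and strong $\Delta$-equivalence}

\begin{lemma}\label{21}
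Suppose that an operator space $X$ is an operator algebra for each of two products, written $xy$ and $x\circ y$. Then
$$a(x\circ b)=(ax)\circ b\quad\text{and}\quad a\circ(xb)=(a\circ x)b\qquad(a,b,x\in X).$$
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first identity. We may take $a,b,x$ of norm at most $1$. Put $Ly=ay$ and $Ry=y\circ b$. Applying $L$ to one row of a matrix in $M_n(X)$, and leaving the other rows alone, does not increase the norm. Indeed, in a completely isometric representation for the first product, this is left multiplication by $\mathrm{diag}(I,\dots,a,\dots,I)$. Likewise, applying $R$ to one column does not increase the norm.

Let $c=(c_{ij})$ be a scalar $n\times n$ matrix, and let $c^+$ be its upper triangular part. Starting from $(c_{ij}x)$, apply $L$ to row $1$, then $R$ to column $1$, then $L$ to row $2$, then $R$ to column $2$, and so on. The final matrix has norm at most $\|c\|$. Its $(i,j)$ entry is $c_{ij}RLx$ if $i\leq j$, and $c_{ij}LRx$ if $i>j$. Subtracting $(c_{ij}LRx)$, we get
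$$\|c^+\|\,\|RLx-LRx\|\leq 2\|c\|.$$
Now take $c_{ij}=1/(j-i)$ for $i\neq j$, and $c_{ii}=0$. This is a Toeplitz matrix of the function $\sqrt{-1}\,(\pi-t)$ on $(0,2\pi)$, so $\|c\|\leq\pi$. On the other hand, testing on a constant unit vector gives
$$\|c^+\|\geq\frac1n\sum_{k=1}^{n-1}\frac{n-k}{k}\longrightarrow\infty .$$
Hence $RLx=LRx$.
\end{proof}

\begin{lemma}\label{22}
Let $E$ and $F$ be operator algebras with cai's. If there is a linear complete isometry of $F$ onto $E$, then there is a completely isometric homomorphism of $F$ onto $E$.
\end{lemma}

\begin{proof}
Take $E\subset B(H)$ nondegenerate, and regard $F$ as the operator space $E$ with a second product $\circ$. Let $(u_t)$ and $(f_s)$ be cai's of $E$ and $F$. By Lemma \ref{21},
$$(a\circ u_t)x=a\circ(u_tx)\to a\circ x\qquad(a,x\in E).$$
So $(a\circ u_t)$ converges strongly to an operator $\pi(a)$ with $\pi(a)x=a\circ x$ for all $x\in E$. This identity shows that $\pi:F\to B(H)$ is a homomorphism. It is completely contractive, being a pointwise strong limit of complete contractions, and it is completely isometric because $a=\lim_s\pi(a)f_s$. It remains to show that $J=\pi(F)$ equals $E$.

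Again by Lemma \ref{21}, $x\pi(a)y=x(a\circ y)=(xa)\circ y=\pi(xa)y$ for $a,x,y\in E$. Thus $x\pi(a)=\pi(xa)$, as well as $\pi(a)x=a\circ x$. Since both products have approximate identities,
\begin{equation}\label{EJ}
[EJ]=J\quad\text{and}\quad[JE]=E.
\end{equation}
Let $u$ and $v$ be weak* cluster points of $(u_t)$ and $(\pi(f_s))$ in the von Neumann algebra $B(H)^{**}$. By \eqref{EJ}, both nets are left approximate identities for both $E$ and $J$. Hence $u^2=u$, $v^2=v$, $uv=v$ and $vu=u$. As $u$ and $v$ are contractions, they are projections, and therefore $u=v$.

If $z\in J$, then $z=zv=zu$ is a weak cluster point of the net $(zu_t)$, which lies in $E$ by \eqref{EJ}. A norm closed subspace is weakly closed, so $z\in E$. Exchanging the roles of $E$ and $J$ gives $E\subset J$.
\end{proof}

\begin{theorem}\label{23}
Let $A$ and $B$ be operator algebras with cai's. If there is a linear complete isometry of $B\otimes\cl K$ onto $A\otimes\cl K$, then $A$ and $B$ are strongly $\Delta$-equivalent.
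\end{theorem}

\begin{proof}
Take $A\subset B(H)$ nondegenerate, and put $E=A\otimes\cl K\subset B(H\otimes\ell^2)$. Lemma \ref{22} provides a completely isometric homomorphism $\pi$ of $B\otimes\cl K$ onto $E$. Let $(b_t)$ be a cai of $B$. Put $p_{ij}=I\otimes e_{ij}$, and let $q_{ij}$ be the strong limit of $\pi(b_t\otimes e_{ij})$. The limit exists because $E$ is nondegenerate, and it satisfies
$$q_{ij}\pi(z)=\pi((I\otimes e_{ij})z),\quad \pi(z)q_{ij}=\pi(z(I\otimes e_{ij}))\qquad(z\in B\otimes\cl K).$$
So the $q_{ij}$ are contractions which multiply as matrix units. It follows that each $q_{jj}$ is a projection, and that $q_{ij}=q_{ij}q_{jj}$ maps the range of $q_{jj}$ isometrically onto that of $q_{ii}$, with inverse $q_{ji}$. Thus $q_{ij}^*=q_{ji}$.

The algebra $D$ generated by all the $p_{ij}$ and $q_{ij}$ is therefore selfadjoint, and $DE+ED\subset E$. Write $p=p_{11}$ and $q=q_{11}$. Then
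$$M=qDp$$
is a TRO. The maps $\alpha(a)=a\otimes e_{11}$ and $\beta(b)=\pi(b\otimes e_{11})$ are completely isometric representations of $A$ and $B$, with ranges $pEp$ and $qEq$. Since $p_{i1}\alpha(a)p_{1j}=a\otimes e_{ij}$ and $q_{i1}\beta(b)q_{1j}=\pi(b\otimes e_{ij})$, we have $[D\alpha(A)D]=E=[D\beta(B)D]$. Consequently
\begin{align*}
[M\alpha(A)M^*]&=q[D\alpha(A)D]q=qEq=\beta(B),\\
[M^*\beta(B)M]&=p[D\beta(B)D]p=pEp=\alpha(A).\qedhere
\end{align*}
\end{proof}

\section{Stable isomorphisms and polar decomposition}

Following \cite{ele}, we say that operator algebras $A$ and $B$ are \emph{strongly stably isomorphic} if $A\otimes\cl K$ and $B\otimes\cl K$ are completely isometrically isomorphic as operator spaces. The theorem to be proved is \cite[Theorem 3.2]{ele}.

\begin{theorem}\label{32}
Let $A$ and $B$ be operator algebras.
\begin{enumerate}
\item[(i)] If $A$ and $B$ have countable approximate identities and are strongly $\Delta$-equivalent, then they are strongly stably isomorphic. In fact there is a completely isometric homomorphism of $A\otimes\cl K$ onto $B\otimes\cl K$.
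\item[(ii)] If $A$ and $B$ have cai's and are strongly stably isomorphic, then they are strongly $\Delta$-equivalent.
\end{enumerate}
\end{theorem}

Part (ii) is Theorem \ref{23}. For part (i) we may assume that $A\subset B(H)$ and $B\subset B(K)$ satisfy \eqref{tro} for a TRO $M\subset B(H,K)$. Their countable approximate identities need not be contractive, and they are used only in the next lemma. We write $\cl A=A\otimes\cl K$ and $\cl B=B\otimes\cl K$.

\begin{lemma}\label{33}
There is a countable set $S$ of contractions in $M$ such that
$$A=[S^*BS]\quad\text{and}\quad B=[SAS^*].$$
\end{lemma}

\begin{proof}
Let $(a_n)$ and $(b_n)$ be approximate identities of $A$ and $B$. By \eqref{tro}, each of these elements is the limit of a sequence of finite sums, which involve only countably many members of $M$. So, after scaling, there is a nonempty countable set $S$ of contractions in $M$ with $a_n\in[S^*BS]$ and $b_n\in[SAS^*]$ for all $n$. For $b\in B$,
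$$b_nbb_k\in[SA(S^*BS)AS^*]\subset[SAS^*].$$
Letting $k\to\infty$ and then $n\to\infty$ gives $b\in[SAS^*]$. The argument for $A$ is the same.
\end{proof}

Choose a sequence $(s_n,i_n)_{n\geq2}$ in $S\times\bb N$ in which every pair occurs infinitely often. We may assume that $i_n<n$: replacing $i_n$ by $1$ whenever $i_n\geq n$ removes only finitely many occurrences of each pair. Define $T\in B(H\otimes\ell^2,K\otimes\ell^2)$ by the norm convergent series
\begin{equation}\label{T}
T=\sum_{n=2}^\infty\frac1{n!}\,s_n\otimes(e_{i_n,n}+e_{n,i_n}).
\end{equation}

\begin{lemma}\label{34}
We have $\cl B=[T\cl AT^*]$ and $\cl A=[T^*\cl BT]$.
\end{lemma}

\begin{proof}
The inclusion $T\cl AT^*\subset\cl B$ follows from $MAM^*\subset B$. For the reverse inclusion, look at the $n$th column of $T$, where $n\geq2$:
$$T(I\otimes e_{n1})=\frac1{n!}\,s_n\otimes e_{i_n,1}+\sum_{k:\,i_k=n}\frac1{k!}\,s_k\otimes e_{k1}.$$
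Every index $k$ in the last sum exceeds $n$. Hence
$$\nor{n!\,T(I\otimes e_{n1})-s_n\otimes e_{i_n,1}}\leq\sum_{k>n}\frac{n!}{k!}\leq\frac1n .$$
Let $s,t\in S$ and $i,j\in\bb N$. Since $(s,i)$ and $(t,j)$ occur infinitely often, this estimate gives sequences $(x_l)$ and $(y_l)$ in $\cl K$ such that, in norm,
$$T(I\otimes x_l)\to s\otimes e_{i1}\quad\text{and}\quad T(I\otimes y_l)\to t\otimes e_{j1}.$$
Then $T(a\otimes x_ly_l^*)T^*\to sat^*\otimes e_{ij}$ for every $a\in A$. By Lemma \ref{33}, these limits span a dense subspace of $\cl B$. This proves the first equality. The operator $T^*$ is given by \eqref{T} with $s_n^*$ in place of $s_n$, so the second follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{32}\,\textup{(i)}]
Let $T=Uh$ be the polar decomposition, where $h=(T^*T)^{1/2}$. From $A=[M^*BM]$ and $MM^*M\subset M$ we get $M^*MA+AM^*M\subset A$. Thus $h^2\cl A+\cl Ah^2\subset\cl A$. Since $h$ is a norm limit of polynomials in $h^2$, also $h\cl A+\cl Ah\subset\cl A$. By Lemma \ref{34},
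$$\cl A=[T^*T\cl AT^*T]=[h(h\cl Ah)h]\subset[h\cl Ah]\subset\cl A,$$
so $\cl A=[h\cl Ah]$. As $U^*Uh=h=hU^*U$, it follows that $U^*Ux=x=xU^*U$ for all $x\in\cl A$. Therefore $x\mapsto UxU^*$ is multiplicative on $\cl A$. It is completely isometric, because $y\mapsto U^*yU$ is a completely contractive left inverse. Its range is closed, and so it equals
\[
[Uh\cl AhU^*]=[T\cl AT^*]=\cl B.\qedhere
\]
\end{proof}

\begin{example}
If $A$ and $B$ are strongly Morita equivalent $C^*$-algebras, they can be represented faithfully as $A=[M^*M]$ and $B=[MM^*]$ for a TRO $M$, and then \eqref{tro} holds. When both have countable approximate identities, $x\mapsto UxU^*$ is a $*$-isomorphism of $A\otimes\cl K$ onto $B\otimes\cl K$. So the proof above also yields the stable isomorphism theorem of \cite{bgr}, rather than depending on it.
\end{example}

\end{document}
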